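\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[capitalize,nameinlink,noabbrev,nosort]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{property}{Property S}

\newcommand{\R}{\mathbb R}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Conj}{\mathrm{Conj}}
\DeclareMathOperator{\dih}{Dih}

\begin{document}

\title[Character table sums of Coxeter groups]
{Why is the character table sum of an irreducible Coxeter group at most twice its character degree sum?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2024, Ayyer, Dey and Paul showed that the entries of the character table of a finite irreducible Coxeter group add up to at most twice the sum of its character degrees. We give a short proof of this theorem. Types $A$, $B$ and $D$ are settled by one induction, whose step deletes a cycle from a square root of a signed permutation. No rank needs a separate computation, and in types $A$ and $B$ the constant two improves to $3/2$. For the six exceptional groups, the Cauchy--Schwarz inequality reduces the theorem to arithmetic with a few classical invariants.
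\end{abstract}

\maketitle

\section{Introduction}

The study of the sum of all entries of a character table goes back to Solomon~\cite{Solomon}, who showed that this sum is a positive integer not exceeding the order of the group. Fields~\cite{Fields} later found bounds involving the class number and the orders of centralizers. More recently, Ayyer--Dey--Paul~\cite{ADP} asked how much of the sum comes from the first column.

We keep their notation. Given a finite group $G$, write $\Irr(G)$ for its irreducible complex representations and $\Conj(G)$ for its conjugacy classes. The row and column sums of the character table are
\[
R_V=\sum_{C\in\Conj(G)}\chi_V(C)
\qquad\text{and}\qquad
\Gamma_C=\sum_{V\in\Irr(G)}\chi_V(C),
\]
and $s(G)$ is the sum of the whole table. The column of the identity $e$ has sum $\Gamma_e(G)$, the character degree sum. The following property, which a group may or may not have, was introduced in~\cite{ADP}.

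\begin{property}
The inequality $s(G)\leq 2\Gamma_e(G)$ holds.
\end{property}

Our purpose is to give a simpler proof of the main result of that paper.

\begin{theorem}[Ayyer--Dey--Paul~\cite{ADP}]
\label{thm:cox}
Every finite irreducible Coxeter group has Property~S.
\end{theorem}

The groups in question are the symmetric groups $S_n$, the Weyl groups $B_n$ and $D_n$, the dihedral groups $\dih(n)$, and the exceptional groups $E_6,E_7,E_8,F_4,H_3,H_4$; see~\cite[Chapter 2]{Humphreys}.

The only earlier proof we know of is the one in~\cite{ADP}, and it treats the three classical families in turn. For each of $S_n$ and $B_n$, it writes the total sum as a convolution and bounds the terms by a two-parameter induction, supported by estimates for ratios of involution numbers. Type $D$ is deduced for $n\geq 16$, and the ranks $n\leq 15$ are computed directly, as are the exceptional groups.

We share the starting point of~\cite{ADP}, namely that column sums count square roots. We also use the familiar description of square roots by pairings of cycles, which gives exact formulas for column sums in~\cite{APR08,APR10,ADP}. The new step is to delete just one cycle, or one pair of cycles, and to bound what remains by the character table sum of a smaller group. The resulting inequality matches the recurrence for involutions, so one induction handles $S_n$ and $B_n$ together. The same inequality covers $D_n$ in every rank, because restricting to $D_n$ halves the relevant count while the splitting of classes at most doubles it. Our proof still goes through the classification, and for the exceptional groups it uses tabulated invariants, listed in \cref{tab:exc}. It needs no computer and no result of~\cite{ADP}.

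The article is arranged as follows. \cref{sec:finite} contains the character theory we need, along with the dihedral case. We treat $S_n$ and $B_n$ in \cref{sec:AB}, $D_n$ in \cref{sec:D}, and the exceptional groups in \cref{sec:exc}.

\section{Character theory of finite groups}
\label{sec:finite}

By an \emph{involution} we mean any solution of $x^2=e$, including $e$ itself.

\begin{theorem}[{Frobenius--Schur; see \cite[Chapter 4]{Isaacs}}]
\label{thm:FS}
Suppose that every irreducible representation of a finite group $G$ can be realized over $\R$. Then
\[
\Gamma_C=|\{x\in G\mid x^2=w\}|
\]
for every class $C$ and every $w\in C$. In particular, $\Gamma_e(G)$ is the number of involutions in $G$.
\end{theorem}

The hypothesis holds for all finite Coxeter groups~\cite[Section 8.10]{Humphreys}, and we use \cref{thm:FS} for them without further comment. The dihedral case follows at once, essentially as in~\cite{ADP}.

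\begin{proposition}
\label{prop:dih}
The dihedral group $\dih(n)$ of order $2n$ has Property~S.
\end{proposition}

\begin{proof}
Distinct class representatives have disjoint sets of square roots, so $s(\dih(n))\leq 2n$. The $n$ reflections are involutions, so $\Gamma_e(\dih(n))\geq n$.
\end{proof}

For the exceptional groups we use rows instead of columns. Let $k(G)$ be the class number of $G$ and, for nonabelian $G$, let $c(G)$ be the smallest size of a noncentral class. Bounds in terms of the class number and centralizer orders go back to Fields~\cite{Fields}, and we claim no novelty for the following variant.

\begin{proposition}
\label{prop:CS}
Let $G$ be a finite nonabelian group with center $Z$. Then $|s(G)|\leq\beta(G)$, where
\[
\beta(G)=\sqrt{k(G/Z)\,|G|\left(|Z|+\frac{k(G)-|Z|}{c(G)}\right)}.
\]
\end{proposition}

\begin{proof}
An element $z\in Z$ acts on $V\in\Irr(G)$ by a scalar $\omega$. Multiplication by $z$ permutes the conjugacy classes, so $R_V=\omega R_V$. Thus $R_V=0$ unless $Z$ acts trivially on $V$, and at most $k(G/Z)$ row sums are nonzero. By the Cauchy--Schwarz inequality and the orthogonality of columns,
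\[
|s(G)|^2\leq k(G/Z)\sum_{V\in\Irr(G)}|R_V|^2=k(G/Z)\sum_{C\in\Conj(G)}\frac{|G|}{|C|}.
\]
Exactly $|Z|$ classes have size one, and the others have size at least $c(G)$.
\end{proof}

\section{Symmetric groups and Weyl groups of type B}
\label{sec:AB}

Fix $r\in\{1,2\}$, and put $U=\{1\}$ if $r=1$ and $U=\{1,-1\}$ if $r=2$. Let $W_n$ be the group of $n\times n$ monomial matrices with nonzero entries in $U$, acting on the standard basis $v_1,\dots,v_n$. Thus $W_n=S_n$ for $r=1$, $W_n=B_n$ for $r=2$, and $W_0$ is trivial. The product of the nonzero entries defines a homomorphism $\xi:W_n\to U$.

A \emph{cycle} of $w\in W_n$ is an orbit $A\subseteq\{1,\dots,n\}$ of the underlying permutation. Write $w|_A$ for the restriction of $w$ to the span of $\{v_a\mid a\in A\}$. The cycle has \emph{length} $\ell=|A|$ and \emph{sign} $\epsilon=\xi(w|_A)$, so that $(w|_A)^\ell$ is the scalar $\epsilon$. Conjugacy classes of $W_n$ correspond to \emph{cycle types}, that is, to multisets of pairs $(\ell,\epsilon)$ of total length $n$; see~\cite{Carter}. We call a class \emph{diagonal} if it consists of diagonal matrices, or equivalently if all its cycles have length one.

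Set
\[
i_n=\Gamma_e(W_n),\qquad s_n=s(W_n),\qquad t_n=s_n+s_{n-2}+s_{n-4}+\cdots,
\]
with all three equal to zero for $n<0$. Note that $i_0=s_0=1$ and $i_1=s_1=r$. Sorting involutions by the image of $v_n$ gives the classical recurrence
\begin{equation}
\label{eq:rec}
i_n=r\,i_{n-1}+r(n-1)\,i_{n-2},\qquad n\geq 1.
\end{equation}
The lower bound in
\begin{equation}
\label{eq:ratio}
r\,i_{n-1}\leq i_n\leq (n+r-1)\,i_{n-1},\qquad n\geq1,
\end{equation}
is immediate from \eqref{eq:rec}. The upper bound follows by using $r\,i_{n-2}\leq i_{n-1}$ in \eqref{eq:rec}.

\subsection{Counting square roots}

We begin with the diagonal classes. Let $\Delta_n$ be the sum of $\Gamma_C$ over the diagonal classes $C\neq\{e\}$ of $W_n$.

\begin{lemma}
\label{lem:diag}
For $n\geq2$, we have $\Delta_n\leq(r-1)\,n\,i_{n-2}$.
\end{lemma}

\begin{proof}
For $r=1$ the sum is empty, so let $r=2$. A square root of $(-I_j)\oplus I_{n-j}$ commutes with that matrix, and so consists of a square root of $-I_j$ and an involution in $B_{n-j}$. A square root of $-I_j$ matches the $j$ indices in pairs, with two choices of sign for each pair. Hence the column sum vanishes for odd $j$, and equals $2^p(2p-1)!!\,i_{n-2p}$ for $j=2p$, where $(2p-1)!!=1\cdot3\cdots(2p-1)$.

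By \eqref{eq:rec} and \eqref{eq:ratio},
\begin{equation}
\label{eq:twostep}
i_{m+2}=2i_{m+1}+2(m+1)i_m\geq 2(m+3)\,i_m,\qquad m\geq0.
\end{equation}
Apply this to the $p-1$ values $m=n-2p,n-2p+2,\dots,n-4$, which are at least $0,2,\dots,2p-4$ respectively. We obtain $i_{n-2}\geq 2^{p-1}(2p-1)!!\,i_{n-2p}$. So each of the at most $n/2$ nonzero terms of $\Delta_n$ is at most $2i_{n-2}$.
\end{proof}

For the remaining classes we also record the value of $\xi$, which costs nothing now and will settle type $D$ later. For $\delta\in U$ and $w$ in a class $C$, let $\Gamma_C^\delta$ be the number of $x\in W_n$ with $x^2=w$ and $\xi(x)=\delta$. This depends only on $C$ and $\delta$, and $\Gamma_C=\sum_{\delta\in U}\Gamma_C^\delta$.

\begin{lemma}
\label{lem:delete}
For $n\geq2$ and each $\delta\in U$, we have
\[
\sum_{\substack{C\in\Conj(W_n)\\ C\text{ not diagonal}}}\Gamma_C^\delta\;\leq\; t_{n-3}+r(n-2)\,t_{n-4}.
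\]
\end{lemma}

\begin{proof}
For each nondiagonal class $C$, choose an element $w\in C$, a cycle $A$ of $w$ of length $\ell\geq2$, and an index $a\in A$. Let $\epsilon$ be the sign of $A$. Write $C'$ for the class of $W_{n-\ell}$ obtained by deleting $(\ell,\epsilon)$ from the cycle type of $C$. If $(\ell,\epsilon)$ occurs at least twice, write $C''$ for the class of $W_{n-2\ell}$ obtained by deleting two copies.

Suppose $x^2=w$ and $\xi(x)=\delta$. Since $x$ commutes with $w$, it permutes the cycles of $w$, preserving lengths and signs. Since $x^2$ preserves each cycle, there are two cases.

First, suppose $x$ preserves $A$. Then $xv_a=\eta w^jv_a$ for some $\eta\in U$ and some $j$, and commutation with $w$ gives $x|_A=\eta(w|_A)^j$. Squaring, we find that $(w|_A)^{2j-1}$ is the identity, so $w|_A$ has odd order. Therefore $\ell$ is odd, $\epsilon=1$ and $x|_A=\eta(w|_A)^{(\ell+1)/2}$. As $\xi(x|_A)=\eta^\ell=\eta$, the condition $\xi(x)=\delta$ shows that $x$ is determined by its restriction to the complement of $A$. There are thus at most $\Gamma_{C'}$ such roots.

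Second, suppose $x$ exchanges $A$ with another cycle $B$, necessarily of length $\ell$ and sign $\epsilon$. There are at most $r(n-\ell)\leq r(n-2)$ possibilities for $xv_a$. This vector determines $B$. It also determines $x$ on $A$, because $x$ commutes with $w$, and then on $B$, because $x^2=w$. Moreover, $A\cup B$ is a single cycle of $x$ of length $2\ell$. Its sign is $\epsilon$, since $x^{2\ell}=w^\ell$ acts on it by $\epsilon$. The rest of $x$ is therefore a square root of an element of $C''$, and its image under $\xi$ is $\delta\epsilon$. There are thus at most $r(n-2)\Gamma_{C''}^{\delta\epsilon}$ such roots.

Now sum over $C$. Once $(\ell,\epsilon)$ is given, either of $C'$ and $C''$ determines $C$. So the first case contributes at most
\[
\sum_{\ell\geq3\text{ odd}}s_{n-\ell}=t_{n-3},
\]
and the second contributes at most
\[
r(n-2)\sum_{2\leq\ell\leq n/2}\;\sum_{C''\in\Conj(W_{n-2\ell})}\;\sum_{\epsilon\in U}\Gamma_{C''}^{\delta\epsilon}
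=r(n-2)\sum_{\ell\geq2}s_{n-2\ell}=r(n-2)\,t_{n-4}. \qedhere
\]
\end{proof}

\subsection{Proof of Property S}

Adding the bound of \cref{lem:diag} to the bounds of \cref{lem:delete} for the $r$ values of $\delta$, we get, for $n\geq2$,
\begin{equation}
\label{eq:u}
s_n-i_n\leq u_n,\qquad\text{where}\qquad
u_n=(r-1)\,n\,i_{n-2}+r\,t_{n-3}+r^2(n-2)\,t_{n-4}.
\end{equation}

\begin{theorem}
\label{thm:AB}
For $n\geq2$, we have $u_n\leq i_n/2$. Consequently $s_n\leq\frac32 i_n$, and the groups $S_n$ and $B_n$ have Property~S.
\end{theorem}

\begin{proof}
We use strong induction. Let $n\geq2$, and assume that $u_m\leq i_m/2$, and hence $s_m\leq\frac32i_m$, for $2\leq m<n$. We claim that
\begin{equation}
\label{eq:claim}
r\,t_m\leq i_{m+1}\qquad\text{for all }m<n.
\end{equation}
This is trivial for $m<0$. For $m=0,1$ we have $rt_m=r\,i_m\leq i_{m+1}$. Let $2\leq m<n$, and suppose \eqref{eq:claim} holds for $m-2$. For both values of $r$ we have $r(m+r-1)\leq2(rm-1)$, so \eqref{eq:ratio} gives $\frac r2 i_m\leq(rm-1)i_{m-1}$. Therefore
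\[
r\,t_m=r\,s_m+r\,t_{m-2}\leq \tfrac32\, r\,i_m+i_{m-1}\leq r\,i_m+rm\,i_{m-1}=i_{m+1},
\]
which proves the claim.

Substituting \eqref{eq:claim} in the definition of $u_n$, and then using \eqref{eq:rec} for $i_{n-1}$, we obtain
\[
u_n\leq(r-1)\,n\,i_{n-2}+i_{n-2}+r(n-2)\,i_{n-3}=i_{n-1}+(r-1)(n-1)\,i_{n-2}.
\]
If $r=2$, the right hand side is exactly $i_n/2$ by \eqref{eq:rec}. If $r=1$, it is $i_{n-1}$, and \eqref{eq:ratio} gives $2i_{n-1}\leq i_{n-1}+(n-1)i_{n-2}=i_n$. This completes the induction.
\end{proof}

\begin{remark}
For $r=1$, the proof recovers the bound $s_n\leq i_n+i_{n-1}$ of~\cite{ADP}. For $r=2$, the constant $3/2$ is close to optimal, since $s(B_4)=112$ and $\Gamma_e(B_4)=76$.
\end{remark}

\section{Weyl groups of type D}
\label{sec:D}

In this section $r=2$, except in \cref{cor:asymp}. The group $D_n$ is the kernel of $\xi:B_n\to\{1,-1\}$.

\begin{theorem}
\label{thm:D}
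For $n\geq2$, we have
\[
s(D_n)-\Gamma_e(D_n)\leq u_n\leq i_n/2\leq\Gamma_e(D_n).
\]
In particular, $D_n$ has Property~S.
\end{theorem}

\begin{proof}
Let $C$ be a class of $B_n$ contained in $D_n$. Each element of $C$ has exactly $\Gamma_C^{+1}$ square roots in $D_n$. As $D_n$ has index two, $C$ is a union of at most two classes of $D_n$. If $C$ is diagonal, it is a single class, because its elements are conjugate under permutation matrices and these lie in $D_n$. By \cref{lem:diag,lem:delete},
\[
s(D_n)-\Gamma_e(D_n)\leq\Delta_n+2\sum_{C\text{ not diagonal}}\Gamma_C^{+1}
\leq n\,i_{n-2}+2t_{n-3}+4(n-2)t_{n-4}=u_n.
\]
The middle inequality in the statement is \cref{thm:AB}.

For the last one, note that every cycle of length two in an involution has sign $+1$. So an involution outside $D_n$ has a nonzero diagonal entry, and negating the first such entry gives an involution in $D_n$. This map is injective, so at least half of the involutions of $B_n$ lie in $D_n$.
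\end{proof}

It is also shown in~\cite{ADP} that the total sum is asymptotic to the degree sum in the classical types. This is not needed for \cref{thm:cox}, but it follows from the same two lemmas.

\begin{corollary}
\label{cor:asymp}
For $W=S_n$, $B_n$ or $D_n$, we have $s(W)/\Gamma_e(W)=1+O((\log n)/n)$.
\end{corollary}

\begin{proof}
Since $i_m\geq2i_{m-2}$ and $s_m\leq\frac32i_m$, we have $t_m\leq3i_m$. By \eqref{eq:rec}, the bound in \cref{lem:delete} is then $O(i_{n-2})$. In the proof of \cref{lem:diag} with $p\geq2$, keep the full factor $2(n-2p+3)$ in the first use of \eqref{eq:twostep}. This improves the bound $2i_{n-2}$ to $6i_{n-2}/(n-2p+3)$, so $\Delta_n=O(i_{n-2}\log n)$. Hence $0\leq s(W)-\Gamma_e(W)=O(i_{n-2}\log n)$ in all three types. Finally, $\Gamma_e(W)\geq i_n/2\geq(n-1)i_{n-2}/2$.
\end{proof}

\section{Exceptional irreducible Coxeter groups}
\label{sec:exc}

We apply \cref{prop:CS}. The six invariants to the left of the double line in \cref{tab:exc} are classical. For the conjugacy classes and their sizes, see Carter~\cite{Carter} in the crystallographic types and Grove~\cite{Grove} in type $H_4$; the group $H_3$ is the direct product of the alternating group of degree five and a group of order two. Tables of classes and of irreducible characters for all six groups are collected in~\cite[Appendices B and C]{GP}. When $Z=\{\pm1\}$, the number $k(W/Z)$ counts the irreducible characters in those tables whose $b$-invariant is even, since $-1$ acts by $(-1)^b$ on homogeneous polynomials of degree $b$.

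\begin{table}[ht]
\begin{tabular}{|c|r|c|c|c|c|r||r|r|}
\hline
$W$ & $|W|$ & $|Z|$ & $k(W)$ & $k(W/Z)$ & $c(W)$ & $\Gamma_e(W)$ & $\lceil\beta(W)\rceil$ & $2\Gamma_e(W)$\\
\hline
$H_3$ & 120 & 2 & 10 & 5 & 12 & 32 & 40 & 64\\
$H_4$ & 14,400 & 2 & 34 & 20 & 24 & 572 & 980 & 1,144\\
$F_4$ & 1,152 & 2 & 25 & 16 & 12 & 140 & 269 & 280\\
$E_6$ & 51,840 & 1 & 25 & 25 & 36 & 892 & 1,470 & 1,784\\
$E_7$ & 2,903,040 & 2 & 60 & 30 & 63 & 10,208 & 15,949 & 20,416\\
$E_8$ & 696,729,600 & 2 & 112 & 67 & 120 & 199,952 & 368,989 & 399,904\\
\hline
\end{tabular}
\medskip
\caption{The bound of \cref{prop:CS} for the exceptional groups.}
\label{tab:exc}
\end{table}

The last two columns are computed from the others. For instance, the tightest case is
\[
\beta(F_4)^2=16\cdot1152\cdot\left(2+\frac{23}{12}\right)=72{,}192<78{,}400=280^2.
\]

\begin{proof}[Proof of \cref{thm:cox}]
For the six exceptional groups, \cref{prop:CS} and \cref{tab:exc} give $s(W)\leq\beta(W)<2\Gamma_e(W)$. The dihedral groups are covered by \cref{prop:dih}, types $A$ and $B$ by \cref{thm:AB}, and type $D$ by \cref{thm:D}.
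\end{proof}

\end{document}
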